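\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}

\title{The Exact Capacity of the\\ Asymmetric Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Shannon capacity of a channel with independent, unmarked deletions. In the \(q\)-ary asymmetric deletion channel, each occurrence of the letter \(0\) is deleted with probability \(d\), and all other letters are delivered. For every \(q\geq2\) there is a threshold \(d_q\in(1/3,1/2)\) such that, for \(d\leq d_q\), the capacity is \((1-d)\ln(1/r)\), where \(r\) is the root of an explicit equation. We also give the optimal input. The threshold is sharp: the formula fails for \(d_q<d\leq1/2\), and the capacity is not analytic at \(d_q\). The results apply equally to the symmetric channel that deletes repeated letters within runs. The proof also gives the capacity of the binomial (photon-loss) channel under every mean constraint whenever the survival probability is at least \(2/3\). We know of no earlier exact evaluation of a channel with independent, unmarked deletions.
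\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{hannels} that lose or repeat symbols without marking the affected positions have been studied since the 1960s \cite{Mitzenmacher2009,CheraghchiRibeiro2021}. Dobrushin expressed their capacity as a limit of normalized mutual informations \cite{Dobrushin1967}, but this limit can seldom be evaluated. For the binary deletion channel, there is an expansion at small deletion probability \cite{KanoriaMontanari2013}, and recent bounds locate the capacity to within a hundredth of a bit \cite{Papailiopoulos2026}. No exact value is known at any nontrivial parameter.

Exact results have begun to appear for channels that only insert symbols. Kova\v{c}evi\'c \cite{Kovacevic2026} constructed repetition laws for which the Shannon capacity of a sticky channel equals its zero-error capacity. Bouette, Pearson, Con, and Ribeiro \cite{Bouette2026} studied sticky channels with additive run-length noise. It is natural to ask whether a capacity can also be found exactly when symbols are deleted, and when the noise law is an ordinary one that was not designed for the purpose.

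We answer this question for the \emph{asymmetric deletion channel}, which independently deletes each \(0\) with probability \(d\) and delivers the other \(q-1\) letters. Codes for errors that affect only one letter go back to Levenshtein \cite{Levenshtein1965}. Put \(p=1-d\), let \(W_\ell\) be the binomial law with \(\ell\) trials and success probability \(p\), and define
\begin{align}
 F(y)&=p^{-y}\sum_{\ell=0}^{y}\binom{y}{\ell}(-d)^{y-\ell}H(W_\ell),
 \label{eq:F}\\
 Z(r)&=\sum_{y\geq0}r^y e^{-F(y)}.
 \label{eq:Z}
\end{align}
For \(0<d\leq1/2\), let \(r\in(0,1)\) be the unique solution of
\begin{equation}
 (q-1)\,r^{p}Z(r)=1.
 \label{eq:root}
\end{equation}
We prove that the capacity, in nats per input symbol, satisfies
\begin{equation}
 C_q(d)=(1-d)\ln\frac1r
 \label{eq:main}
\end{equation}
if and only if
\begin{equation}
 2rd^2\leq(1-d)(1-2d).
 \label{eq:criterion}
\end{equation}
This holds exactly on an interval \(0<d\leq d_q\), with \(1/3<d_q<1/2\). Throughout the interval the Shannon capacity strictly exceeds the zero-error capacity, so the mechanism of \cite{Kovacevic2026} cannot produce the result.

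The upper-bound half of the argument follows earlier work. Reducing a synchronization channel to a memoryless channel on run lengths is the approach of \cite{Mitzenmacher2008,Diggavi2007}, and our version follows \cite{Kovacevic2026}. Obtaining a candidate output law by inverting the channel matrix goes back to Muroga \cite{Muroga1953}. Cheraghchi \cite{Cheraghchi2019} developed dual laws for the binomial channel from an integral representation of \(\ln k!\), and the dual law used here should be credited to that work. Cheraghchi and Ribeiro \cite{CheraghchiRibeiro2019} built duals with no slack for sticky channels. They identified the step that separates such a bound from an exact capacity: the dual must be the output law of an actual input distribution.

Our contribution is to decide this realizability question for deletions. The only possible input is given by an infinite alternating series, whose sign is not apparent. We show that \(e^{-F(y)}\) is the \(y\)th moment of a product taken over a Poisson process. This turns the series into an expectation whose sign can be determined.

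We do not determine \(C_q(d)\) for \(d>d_q\), nor the capacity of the ordinary deletion channel, in which every letter can be lost.

\section{Operational Model and Run-Length Reduction}
\label{sec:model}

Logarithms are natural, and \(h(\cdot)\) is the binary entropy function. The alphabet is \(\{0,1,\ldots,q-1\}\). The channel removes each \(0\) of the input word independently with probability \(d\), and the receiver sees only the concatenation of the remaining letters. The capacity \(C_q(d)\) is the supremum of the rates, per input symbol, of sequences of block codes with growing length and vanishing average error.

For a law \(P\) on \(\mathbb Z_{\geq0}\), let \(L\sim P\), and let \(S\) have law \(W_L\) given \(L\). Write \(PW\) for the law of \(S\) and \(I(P)\) for \(I(L;S)\). The following is the counterpart of \cite[Theorem~1]{Kovacevic2026} for our channel.

\begin{theorem}[Run-length reduction]
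\label{thm:reduction}
For every \(q\geq2\) and \(0<d<1\),
\begin{equation}
 C_q(d)=\sup_{P\,:\,\E L<\infty}\frac{I(P)+\ln(q-1)}{\E L+1}.
 \label{eq:reduction}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Call the right-hand side \(c^\star\). Let \(P\) have finite support and rational masses. For \(m\) tending to infinity through suitable multiples, there are codes of length \(m\) and composition \(P\) for the finite channel \(\ell\mapsto W_\ell\), with \(e^{m(I(P)-o(1))}\) words and vanishing error \cite[Ch.~6]{CsiszarKorner2011}. Given a codeword \((\ell_1,\ldots,\ell_m)\) and any nonzero letters \(a_1,\ldots,a_m\), transmit
\begin{equation}
 0^{\ell_1}a_1\,0^{\ell_2}a_2\cdots0^{\ell_m}a_m.
 \label{eq:blocks}
\end{equation}
This word has length \(m(\E L+1)\). The receiver reads off every \(a_i\) and the number of zeros surviving in each block. The ratio in \eqref{eq:reduction} is therefore achievable. Every law with finite mean is a limit of such laws, with converging means, and mutual information is lower semicontinuous. Hence \(C_q(d)\geq c^\star\).

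For the converse, append the letter \(1\) to a random input \(X^n\) and to its output \(Y\). The extended input has the form \eqref{eq:blocks}, with \(M\leq n+1\) blocks, letters \(A^M\), and lengths \(L^M\). The output is equivalent to \((M,A^M,S^M)\), so
\begin{equation}
 I(X^n;Y)=H(M,A^M)+I(L^M;S^M\mid M,A^M).
\end{equation}
The first term is at most \(\ln(n+1)+\E M\ln(q-1)\). Given \((M,A^M)\), the channel acts independently on the blocks, and \(\sum_i(L_i+1)=n+1\). Bounding the information block by block and using the definition of \(c^\star\) shows that the second term is at most \(c^\star(n+1)-\E M\ln(q-1)\). Thus
\begin{equation}
 I(X^n;Y)\leq c^\star(n+1)+\ln(n+1),
\end{equation}
and Fano's inequality gives \(C_q(d)\leq c^\star\).
\end{IEEEproof}

The next lemma is the form of relative-entropy duality that we need.

\begin{lemma}[Duals without slack]
\label{lem:dual}
Let \(Q\) be a law on \(\mathbb Z_{\geq0}\) such that \(D(W_\ell\Vert Q)=a+b\ell\) for all \(\ell\geq0\).
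\begin{enumerate}
\item Every \(P\) with finite mean satisfies
\begin{equation}
 I(P)=a+b\,\E L-D(PW\Vert Q).
 \label{eq:dual-identity}
\end{equation}
\item If laws \(P_k\) have bounded means and \(D(P_kW\Vert Q)\to0\), then \(Q=PW\) for some law \(P\).
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The first part is the identity \(\E D(W_L\Vert Q)=I(P)+D(PW\Vert Q)\), whose left-hand side is finite. For the second, bounded means make the sequence tight. A subsequence therefore converges in total variation to a law \(P\), and along it \(P_kW\to PW\). Pinsker's inequality gives \(P_kW\to Q\).
\end{IEEEproof}

\begin{remark}[A symmetric form of the channel]
\normalfont
Suppose instead that each input letter equal to its predecessor in the input is deleted with probability \(d\). Every run then shrinks at random but never disappears. Encode input and output by their first letter and their successive differences modulo \(q\). Deleting a repeated letter removes one zero difference and changes nothing else. This channel therefore also has capacity \(C_q(d)\).
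\end{remark}

\section{The Dual Law and a Realizability Criterion}
\label{sec:criterion}

From now on, \(0<d\leq1/2\) and \(\kappa=d/p\), so that \(0<\kappa\leq1\).

\subsection{An Integral Representation}

Let \(\phi(x)=-1/\ln(1-x)\) for \(0<x<1\), and let \(\phi(x)=0\) for \(x\geq1\). Define
\begin{equation}
 w(x)=\frac{\phi(x)-\phi(x/p)-\phi(x/d)}{x},\qquad 0<x<1.
\end{equation}

\begin{proposition}[Entropy representation]
\label{prop:entropy}
We have \(0<xw(x)\leq2\) on \((0,1)\). For all integers \(\ell,y\geq0\),
\begin{align}
 H(W_\ell)&=\int_0^1\bigl(1-(1-x)^\ell\bigr)w(x)\,dx,
 \label{eq:H-integral}\\
 F(y)&=\int_0^1\bigl(1-(1-x/p)^y\bigr)w(x)\,dx.
 \label{eq:F-integral}
\end{align}
Moreover, \(F\geq0\), \(F(y)=o(y)\), and
\begin{equation}
 \sum_yW_\ell(y)F(y)=H(W_\ell).
 \label{eq:WF}
\end{equation}
\end{proposition}

\begin{IEEEproof}
Put \(g(x)=1/x-\phi(x)\) for \(x>0\). Since \(p+d=1\),
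\begin{equation}
 xw(x)=g(x/p)+g(x/d)-g(x).
\end{equation}
On \((0,1)\), the inequality \(g'\geq0\) is equivalent to \(x^2/(1-x)\geq\ln^2(1-x)\). With \(1-x=e^{-s}\), this reads \(2\sinh(s/2)\geq s\), which is true. Thus \(g\) increases from \(1/2\) to \(1\) on \((0,1)\), and \(0<g\leq1\) everywhere. It follows that \(xw(x)\leq2\), and that \(w(x)>0\) for \(x<p\). For \(p\leq x<1\), we have \(w(x)=\phi(x)/x>0\), because \(d\leq p\).

Frullani's integral gives \(\int_0^1(1-(1-x)^k)\phi(x)\,dx=\ln(k+1)\). Summing over \(k\), we obtain
\begin{equation}
 \ln k!=\int_0^1\bigl(kx-1+(1-x)^k\bigr)\frac{\phi(x)}{x}\,dx.
 \label{eq:factorial}
\end{equation}
For \(S\sim W_\ell\), the binomial formula gives
\begin{equation}
 H(W_\ell)=\ell h(d)-\ln\ell!+\E\ln S!+\E\ln(\ell-S)!.
 \label{eq:H-factorials}
\end{equation}
Apply \eqref{eq:factorial} to the three factorials, using \(\E(1-x)^S=(1-px)^\ell\) and \(\E(1-x)^{\ell-S}=(1-dx)^\ell\). Rescale \(x\) by \(p\) and by \(d\) in the last two integrals. The result is
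\begin{align}
 H(W_\ell)&=\ell\Bigl(h(d)-\int_0^1xw(x)\,dx\Bigr)\nonumber\\
 &\quad+\int_0^1\bigl(1-(1-x)^\ell\bigr)w(x)\,dx.
\end{align}
The last integral is \(o(\ell)\) by dominated convergence, and \(H(W_\ell)\leq\ln(\ell+1)\). The coefficient of \(\ell\) must therefore vanish, which proves \eqref{eq:H-integral}.

The linear map from sequences in \(\ell\) to sequences in \(y\) that appears in \eqref{eq:F} sends \((1-x)^\ell\) to \((1-x/p)^y\). This gives \eqref{eq:F-integral}. Since \(|1-x/p|\leq1\), we have
\begin{equation}
 0\leq1-(1-x/p)^y\leq\min\{2,\,yx/p\}.
\end{equation}
Hence \(F\geq0\), and \(F(y)=o(y)\) by dominated convergence. Finally, \eqref{eq:WF} follows from \(\E(1-x/p)^S=(1-x)^\ell\).
\end{IEEEproof}

In particular, \(Z(r)\) converges for \(|r|<1\), and \(F(0)=0\). For \(0<r<1\), define the probability law
\begin{equation}
 Q_r(y)=\frac{r^ye^{-F(y)}}{Z(r)},\qquad y\geq0.
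\end{equation}
By \eqref{eq:WF},
\begin{equation}
 D(W_\ell\Vert Q_r)=\ln Z(r)+\ell\,p\ln\frac1r
 \qquad\forall\ell\geq0,
 \label{eq:no-slack}
\end{equation}
so Lemma~\ref{lem:dual} applies to \(Q_r\).

\subsection{A Poisson Product}

Let \(\Pi\) be a Poisson process on \((0,1)\) with intensity \(w\), and put
\begin{equation}
 \xi=\prod_{x\in\Pi}\Bigl(1-\frac xp\Bigr).
\end{equation}
The sum of the points has mean at most \(2\), so the product converges almost surely. Write \(\xi=\xi_+\xi_-\), where \(\xi_+\in(0,1]\) collects the points below \(p\) and \(\xi_-\) collects those above \(p\). The two factors are independent. The number \(\nu\) of points above \(p\) is Poisson with mean
\begin{equation}
 \Lambda=\int_p^1\frac{\phi(x)}{x}\,dx,
\end{equation}
and each such point contributes a factor in \((-\kappa,0)\). Consequently, \(\xi_-=1\) if \(\nu=0\), \(\xi_->0\) if \(\nu\) is even, and \(-\kappa\leq\xi_-<0\) if \(\nu\) is odd. In particular, \(-\kappa\leq\xi\leq1\).

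\begin{lemma}[Properties of the product]
\label{lem:product}
The following statements hold.
\begin{enumerate}
\item \(\E\xi^y=e^{-F(y)}\) for every integer \(y\geq0\).
\item \(\sinh\Lambda\leq\frac34\kappa\).
\item \(\Prb(\xi\leq-t)>0\) for every \(t<\kappa\).
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The intensity of \((\epsilon,1)\) is finite. Conditioning on the number of points in this interval gives
\begin{equation}
 \E\prod_{x\in\Pi,\,x>\epsilon}f(x)
 =\exp\Bigl(-\int_\epsilon^1(1-f(x))w(x)\,dx\Bigr)
\end{equation}
for every measurable \(f\) with \(|f|\leq1\). Take \(f(x)=(1-x/p)^y\), let \(\epsilon\downarrow0\), and use dominated convergence and \eqref{eq:F-integral}. This proves the first statement.

For the second, substitute \(u=1-x\) and use \(\ln(1/u)\geq2(1-u)/(1+u)\):
\begin{align}
 \Lambda&=\int_0^d\frac{du}{(1-u)\ln(1/u)}
 \leq\int_0^d\frac{1+u}{2(1-u)^2}\,du\nonumber\\
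 &=\kappa-\tfrac12\ln(1+\kappa)
 \leq\bigl(1-\tfrac12\ln2\bigr)\kappa\leq\tfrac23\kappa.
\end{align}
Convexity then gives \(\sinh\Lambda\leq\kappa\sinh(2/3)\leq\frac34\kappa\).

For the third, fix a small \(\epsilon>0\). With positive probability, \(\Pi\) has exactly one point in \((\epsilon,1)\), and that point lies in \((1-\epsilon,1)\). Independently, by Markov's inequality, the points in \((0,\epsilon)\) sum to at most \(4\epsilon\) with probability at least \(1/2\). When both events occur,
\begin{equation}
 \xi\leq-(\kappa-\epsilon/p)(1-4\epsilon/p).
\end{equation}
For small \(\epsilon\), this is below \(-t\).
\end{IEEEproof}

\subsection{When the Dual Is an Output Law}

Fix \(0<r<1\). On \([-\kappa,1]\) we have \(p+drz>0\), and the function
\begin{equation}
 m(z)=\frac{rz}{p+drz}
\end{equation}
is increasing. Its range is \([-m_-,m_+]\), where
\begin{equation}
 m_+=\frac{r}{p+dr}<1,\qquad
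 m_-=\frac{r\kappa}{p-dr\kappa}.
\end{equation}
Put \(\rho=m_-/m_+\). Clearing denominators shows that
\begin{equation}
 \rho\leq1\quad\Longleftrightarrow\quad 2rd^2\leq p(1-2d),
 \label{eq:rho}
\end{equation}
with equality on one side exactly when there is equality on the other. Our candidate input is the real sequence
\begin{equation}
 P_r(\ell)=\frac{1}{Z(r)}\,
 \E\Bigl[\frac{p}{p+dr\xi}\,m(\xi)^\ell\Bigr],\qquad\ell\geq0.
 \label{eq:input}
\end{equation}

\begin{theorem}[Realizability criterion]
\label{thm:realizable}
Let \(0<d\leq1/2\) and \(0<r<1\). There is a probability law \(P\) with \(PW=Q_r\) if and only if \(2rd^2\leq p(1-2d)\). In that case \(P=P_r\), and this law has full support and an exponential tail.
\end{theorem}

\begin{IEEEproof}
We first show that \(P_r\) is the only candidate. The function
\begin{equation}
 R(u)=\frac1{Z(r)}\,\E\Bigl[\frac{p}{p+dr\xi}\cdot\frac1{1-m(\xi)u}\Bigr]
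\end{equation}
is holomorphic outside the real half-lines \((-\infty,-1/m_-]\) and \([1/m_+,\infty)\). Its Taylor coefficients at the origin are the numbers \(P_r(\ell)\). For \(0\leq z\leq1\), Lemma~\ref{lem:product} gives
\begin{equation}
 R(d+pz)=\frac1{Z(r)}\,\E\frac1{1-r\xi z}
 =\sum_yQ_r(y)z^y.
 \label{eq:pgf}
\end{equation}
If a law \(P\) has generating function \(G\), then \(PW\) has generating function \(G(d+pz)\). Thus \(PW=Q_r\) implies \(G=R\) on \((d,1)\). The open unit disc with \((-\infty,-1/m_-]\) removed is connected and contains both the origin and \((d,1)\). By the identity theorem, \(P=P_r\).

Next, suppose that \(m_-<1\), which is the case whenever \(\rho\leq1\). Then \(|P_r(\ell)|\) decays exponentially, and \eqref{eq:pgf} shows that
\begin{equation}
 \sum_\ell P_r(\ell)=1,\qquad
 \sum_\ell P_r(\ell)W_\ell=Q_r.
 \label{eq:signed}
\end{equation}
It remains to determine the signs of the \(P_r(\ell)\).

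For even \(\ell\), \eqref{eq:input} is positive. For odd \(\ell\), write \(Z(r)P_r(\ell)=\E\psi(\xi)\), where
\begin{equation}
 \psi(z)=\frac{p\,(rz)^\ell}{(p+drz)^{\ell+1}},
\end{equation}
and condition on \(\xi_+=s\). The event \(\nu=0\) contributes \(e^{-\Lambda}\psi(s)\). The other even values of \(\nu\) contribute a nonnegative amount. The odd values have total probability \(e^{-\Lambda}\sinh\Lambda\), and for them \(\psi(\xi)\geq-|\psi(-\kappa s)|\). Since \(s\leq1\),
\begin{equation}
 \frac{|\psi(-\kappa s)|}{\psi(s)}
 =\kappa^\ell\Bigl(\frac{p+drs}{p-dr\kappa s}\Bigr)^{\ell+1}
 \leq\frac{\rho^{\ell+1}}{\kappa}.
\end{equation}
The second statement of Lemma~\ref{lem:product} now yields, for every value of \(\rho\),
\begin{equation}
 Z(r)P_r(\ell)\geq
 e^{-\Lambda}\Bigl(1-\tfrac34\rho^{\ell+1}\Bigr)\E\psi(\xi_+).
 \label{eq:positivity}
\end{equation}
If \(\rho\leq1\), all the \(P_r(\ell)\) are therefore positive. By \eqref{eq:signed}, \(P_r\) is then a law with output \(Q_r\).

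If \(\rho>1\), choose \(t\in(0,\kappa)\) with \(|m(-t)|>m_+\). The factor \(p/(p+drz)\) is at most one for \(z\geq0\) and at least one for \(z\leq0\). Hence, for odd \(\ell\),
\begin{equation}
 Z(r)P_r(\ell)\leq m_+^\ell-\Prb(\xi\leq-t)\,|m(-t)|^\ell.
\end{equation}
By the third statement of Lemma~\ref{lem:product}, this is negative for large \(\ell\). The only candidate is then not a probability law. Together with \eqref{eq:rho}, this proves the theorem.
\end{IEEEproof}

\section{Sharp Capacity for the Asymmetric Deletion Channel}
\label{sec:capacity}

The function \(r^pZ(r)\) is continuous and strictly increasing on \((0,1)\). It tends to zero as \(r\downarrow0\) and exceeds one near \(r=1\). Equation \eqref{eq:root} therefore has a unique root \(r=r_q(d)\). Put
\begin{equation}
 U_q(d)=p\ln\frac1{r_q(d)}.
\end{equation}

\begin{theorem}
\label{thm:main}
For every \(q\geq2\), there is a number \(d_q\in(1/3,1/2)\) such that
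\begin{align}
 C_q(d)&=U_q(d) &&\text{for }0<d\leq d_q,\\
 C_q(d)&<U_q(d) &&\text{for }d_q<d\leq1/2.
\end{align}
The first case occurs precisely when \(r=r_q(d)\) satisfies \eqref{eq:criterion}. The law \(P_r\) in \eqref{eq:input} is then the unique maximizer in \eqref{eq:reduction}.
\end{theorem}

\begin{IEEEproof}
Write \(r=r_q(d)\) and \(U=U_q(d)\). By \eqref{eq:root}, we have \(\ln Z(r)=U-\ln(q-1)\). Equations \eqref{eq:dual-identity} and \eqref{eq:no-slack} thus give, for every \(P\) with finite mean,
\begin{equation}
 \frac{I(P)+\ln(q-1)}{\E L+1}
 =U-\frac{D(PW\Vert Q_r)}{\E L+1}.
 \label{eq:gap}
\end{equation}
By Theorem~\ref{thm:reduction}, \(C_q(d)\leq U\). If \eqref{eq:criterion} holds, Theorem~\ref{thm:realizable} shows that the divergence vanishes for \(P=P_r\) and for no other law. Hence \(C_q(d)=U\).

Conversely, suppose that \(C_q(d)=U\), and take laws \(P_k\) whose rates tend to \(U>0\). Their means are bounded, because \(I(P)\leq H(P)\leq1+\ln(\E L+1)\). By \eqref{eq:gap}, \(D(P_kW\Vert Q_r)\to0\). Lemma~\ref{lem:dual} shows that \(Q_r\) is an output law, and Theorem~\ref{thm:realizable} gives \eqref{eq:criterion}. Proposition~\ref{prop:threshold} below identifies the set of \(d\) for which this condition holds.
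\end{IEEEproof}

We use the fact, proved in the Appendix, that \(r_q\) and \(U_q\) are real-analytic on \((0,1/2)\). On that interval, define
\begin{equation}
 \theta(d)=(1-d)\ln\frac{2d^2}{(1-d)(1-2d)}.
\end{equation}

\begin{proposition}[Location of the threshold]
\label{prop:threshold}
The set of \(d\in(0,1/2]\) for which \(r_q(d)\) satisfies \eqref{eq:criterion} is an interval \((0,d_q]\), where \(1/3<d_q<1/2\) and
\begin{equation}
 C_q(d_q)=U_q(d_q)=\theta(d_q).
 \label{eq:crossing}
\end{equation}
Moreover, \(d_q\to1/2\) as \(q\to\infty\).
\end{proposition}

\begin{IEEEproof}
The condition fails at \(d=1/2\). For \(d<1/2\), it is equivalent to \(U_q(d)\geq\theta(d)\). It holds strictly for \(d\leq1/3\), where \(\theta\leq0\). Since \(2d^2\leq p\) and \(2p\geq1\),
\begin{align}
 \theta'(d)&=\frac{2p}{d}+1+\frac{2p}{1-2d}-\ln\frac{2d^2}{p(1-2d)}\nonumber\\
 &>\frac1{1-2d}-\ln\frac1{1-2d}>0.
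\end{align}
Also, \(\theta(d)\to\infty\) as \(d\uparrow1/2\).

The capacity is nonincreasing in \(d\), since the receiver can delete further zeros. If the condition holds at \(d_2\) and \(d_1<d_2\), the part of Theorem~\ref{thm:main} already proved gives
\begin{align}
 U_q(d_1)&\geq C_q(d_1)\geq C_q(d_2)\nonumber\\
 &=U_q(d_2)\geq\theta(d_2)>\theta(d_1).
\end{align}
The set is therefore an interval. On it, \(\theta(d)\leq C_q(d)\leq\ln q\), so its right endpoint \(d_q\) is below \(1/2\). Continuity of \(U_q\) shows that \(d_q>1/3\), that the endpoint belongs to the set, and that \eqref{eq:crossing} holds. Finally, \(\theta(d_q)=C_q(d_q)\geq\ln(q-1)\), which forces \(d_q\to1/2\).
\end{IEEEproof}

At \(d_q\), the capacity leaves the analytic curve \(U_q\) more slowly than any power.

\begin{proposition}[A transition of infinite order]
\label{prop:transition}
There are constants \(c,K>0\), depending only on \(q\), such that for all \(d>d_q\) sufficiently close to \(d_q\),
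\begin{equation}
 0<U_q(d)-C_q(d)\leq K\exp\Bigl(-\frac{c}{d-d_q}\Bigr).
 \label{eq:transition}
\end{equation}
The function \(C_q\) is real-analytic on \((0,d_q)\) and is not real-analytic at \(d_q\).
\end{proposition}

\begin{IEEEproof}
Write \(r=r_q(d)\). At \(d_q\) we have \(\rho=1\), and so \(m_-=m_+<1\). For \(d\) slightly larger, analyticity of \(r_q\) gives \(\rho\leq1+O(d-d_q)\) and \(m_\pm\leq\mu\) for a constant \(\mu<1\). Hence \(|P_r(\ell)|=O(\mu^\ell)\) uniformly, and \eqref{eq:signed} holds. By \eqref{eq:positivity}, \(P_r(\ell)\) can be negative only when \(\rho^{\ell+1}>4/3\). This requires \(\ell\geq c_1/(d-d_q)\) for a constant \(c_1>0\).

Let \(N(\ell)=\max\{-P_r(\ell),0\}\) and \(\eta=\sum_\ell N(\ell)\). Then \(P=(P_r+N)/(1+\eta)\) is a law with finite mean, and
\begin{equation}
 PW=\frac{Q_r+\sum_\ell N(\ell)W_\ell}{1+\eta}.
\end{equation}
By \eqref{eq:no-slack} and \eqref{eq:root}, \(D(W_\ell\Vert Q_r)\leq U_q(d)(\ell+1)\). Convexity of relative entropy therefore gives
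\begin{equation}
 D(PW\Vert Q_r)\leq U_q(d)\sum_\ell(\ell+1)N(\ell)
 \leq Ke^{-c/(d-d_q)}.
\end{equation}
Substitution into \eqref{eq:gap} proves the upper bound in \eqref{eq:transition}. The lower bound is part of Theorem~\ref{thm:main}.

On \((0,d_q)\), the capacity equals the analytic function \(U_q\). If \(C_q\) were analytic at \(d_q\), the two functions would also agree just to the right of \(d_q\), contradicting \eqref{eq:transition}.
\end{IEEEproof}

\begin{remark}[Comparison with zero error]
\normalfont
Since all zeros may be deleted, two words are confusable exactly when their nonzero letters form the same sequence. The zero-error capacity is thus \(\ln(q-1)\). For \(d\leq d_q\), \eqref{eq:root} shows that the Shannon capacity exceeds it by exactly \(\ln Z(r)>0\).
\end{remark}

\section{Parameter Regimes and Explicit Examples}
\label{sec:examples}

\subsection{The Binary Channel}

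The first coefficients of \(Z\) are
\begin{equation}
 Z(r)=1+p\,d^{\kappa}\,r+p^2(2d)^{2\kappa}\,r^2+\cdots.
\end{equation}
Every coefficient lies in \((0,1]\). Stopping after the term of degree \(k\) therefore causes an error of at most \(r^{k+1}/(1-r)\). For \(q=2\), the capacity is obtained by solving \(r^{1-d}Z(r)=1\).

A rough numerical evaluation gives about \(0.78\) bits per symbol at \(d=0.1\), about \(0.51\) bits at \(d=1/3\), and \(d_2\approx0.37\). These values are illustrative and are not used in any proof.

\subsection{The Binomial Channel with a Mean Constraint}

For \(N>0\), let
\begin{equation}
 \Gamma_d(N)=\sup\{I(P):\E L\leq N\}.
\end{equation}
This is the capacity--cost function of the channel \(\ell\mapsto W_\ell\). It describes photon-number signalling with photon counting over a link of transmissivity \(p\), a problem studied numerically in \cite{LukanowskiJarzyna2021}.

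\begin{theorem}
\label{thm:binomial}
Let \(0<d\leq1/2\) and \(N>0\). There is a unique \(r\in(0,1)\) with \(rZ'(r)/Z(r)=pN\), and
\begin{equation}
 \Gamma_d(N)\leq\ln Z(r)+pN\ln\frac1r.
 \label{eq:binomial}
\end{equation}
Equality holds if and only if \eqref{eq:criterion} holds. In particular, equality holds for every \(N\) if and only if \(d\leq1/3\).
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:dual-identity} and \eqref{eq:no-slack}, inequality \eqref{eq:binomial} holds for every \(r\in(0,1)\).

The quantity \(rZ'(r)/Z(r)\) is the mean of \(Q_r\). It is continuous, tends to zero with \(r\), and is strictly increasing, since its derivative in \(\ln r\) is the variance of \(Q_r\). Suppose it were bounded. Then \(Z(r)\) would stay bounded as \(r\uparrow1\), and \eqref{eq:binomial} would bound \(\Gamma_d(N)\) uniformly in \(N\). This is impossible, because any number of sufficiently separated inputs can be distinguished with small error. Thus \(N\mapsto r\) is a well-defined increasing bijection from \((0,\infty)\) onto \((0,1)\).

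If \eqref{eq:criterion} holds, \(P_r\) has output law \(Q_r\). It therefore has mean \(N\), and it attains \eqref{eq:binomial}. Conversely, if equality holds, \eqref{eq:dual-identity} provides laws \(P_k\) with means at most \(N\) and \(D(P_kW\Vert Q_r)\to0\). Lemma~\ref{lem:dual} and Theorem~\ref{thm:realizable} then give \eqref{eq:criterion}.

Finally, \eqref{eq:criterion} holds for all \(r<1\) exactly when \(2d^2\leq(1-d)(1-2d)\), that is, when \(d\leq1/3\).
\end{IEEEproof}

\subsection{A Consequence for the Ordinary Deletion Channel}

Cheraghchi \cite{Cheraghchi2019} proved that the capacity of the ordinary binary deletion channel is at most
\begin{equation}
 (1-d)\sup_{N}\frac{\Gamma_d(N)}{1+pN},
 \label{eq:relaxation}
\end{equation}
and estimated this quantity with dual laws. Let \(r_*\) solve \(r_*Z(r_*)=1\). Inequality \eqref{eq:binomial} at \(r_*\) reads \(\Gamma_d(N)\leq(1+pN)\ln(1/r_*)\). For \(d\leq1/3\), Theorem~\ref{thm:binomial} gives equality at the value of \(N\) that corresponds to \(r_*\). Hence \eqref{eq:relaxation} equals \((1-d)\ln(1/r_*)\) in this range, and no other choice of dual law can improve the resulting bound.

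\section{Conclusion}

We evaluated the capacity of the asymmetric deletion channel, and of the equivalent channel that shortens runs, for every alphabet size and all deletion probabilities up to a sharp threshold above \(1/3\). The key step writes the dual law in terms of the moments of a Poisson product. The optimal input is then a mixture of geometric sequences, some of which alternate in sign. It is a probability law exactly as long as the alternating sequences decay at least as fast as the slowest positive one.

Beyond the threshold, the capacity is strictly below the formula and its value remains open. The failure begins at long zero-runs of odd length, which suggests that the optimal input omits some of these lengths. The larger open problem is to allow deletions of every letter. Blocks can then merge, and the reduction to a memoryless channel is no longer exact.

\appendix[Analyticity of \(r_q\) and \(U_q\)]

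Write \(F_d\) and \(Z_d\) to display the dependence on \(d\). Insert \eqref{eq:factorial} into \eqref{eq:H-factorials} without rescaling, and apply the linear map in \eqref{eq:F}, which sends \(\ell\) to \(y/p\). This gives
\begin{equation}
 F_d(y)=\frac{y\,h(d)}{p}+\int_0^1b_y(t)\frac{\phi(t)}{t}\,dt,
 \label{eq:F-complex}
\end{equation}
where
\begin{equation}
 b_y(t)=(1-t)^y+(1-\kappa t)^y-1-(1-t/p)^y.
\end{equation}

Fix \(d_0\in(0,1/2)\). Choose a complex disc centered at \(d_0\), small enough that \(h\) is holomorphic and bounded on it and that \(|\kappa|<1\) and \(|1-\kappa|<1\) there. Since \(1/p=1+\kappa\), both \(|1-\kappa t|\) and \(|1-t/p|\) are at most one for \(0\leq t\leq1\). Moreover, \(b_y(0)=b_y'(0)=0\) and \(|b_y''|\leq6y^2\). Thus
\begin{equation}
 |b_y(t)|\leq\min\{3y^2t^2,\,4\}.
\end{equation}
We also have \(\phi(t)\leq1/t\). For \(y\geq1\), splitting the integral in \eqref{eq:F-complex} at \(t=1/y\) bounds it in modulus by \(7y\).

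The functions \(d\mapsto F_d(y)/y\) are therefore holomorphic and uniformly bounded on the disc. By Proposition~\ref{prop:entropy}, they tend to zero at its real points as \(y\to\infty\). Vitali's theorem shows that they tend to zero locally uniformly. It follows that \(Z_d(r)\) is jointly holomorphic for \(d\) in the disc and \(|r|<1\).

For real parameters, the derivative of \(r^pZ_d(r)\) with respect to \(r\) is positive. The analytic implicit function theorem, applied to \eqref{eq:root}, shows that \(r_q\) is real-analytic near \(d_0\). The same then holds for \(U_q\).

\end{document}
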